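\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman{*}), ref=\roman{*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\sten}{\widehat{\otimes}_{\pi,s,N}}

\title[The SD2P in symmetric tensor products]{The stability problem for the strong diameter two property in symmetric tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

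\begin{document}

\begin{abstract}
We show that the strong diameter two property passes from a Banach space $X$ to all its projective symmetric tensor products if no operator from $X$ to $X^*$ fixes a copy of $\ell_1$, or if the unit ball of $X$ is slicely countably determined. This covers all spaces not containing $\ell_1$ and all equivalent norms on $C(K)$ spaces. In general the property is not stable, and it can be lost in any prescribed degree. The positive results rest on joint continuity properties of multilinear forms in the weak topology, which also show that slicely countably determined unit balls are stable under projective tensor products. Finally, we prove that almost squareness does not pass to projective symmetric tensor products of any degree greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space, $B_X$ is its closed unit ball and $S_X$ is its unit sphere. A \emph{slice} of a bounded set $K\subseteq X$ is a non-empty set of the form $\{x\in K: f(x)>\alpha\}$, where $f\in X^*$. In the terminology of \cite{aln}, the space $X$ has
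\begin{enumerate}
\item the \emph{local diameter two property} (LD2P) if all slices of $B_X$ have diameter two;
\item the \emph{diameter two property} (D2P) if all non-empty relatively weakly open subsets of $B_X$ have diameter two;
\item the \emph{strong diameter two property} (SD2P) if all finite convex combinations of slices of $B_X$ have diameter two.
\end{enumerate}
By Bourgain's lemma \cite[Lemma~II.1]{ggms}, a non-empty relatively weakly open subset of a bounded convex set contains a convex combination of slices of that set. Hence each of these properties implies the one before it. The SD2P of $X$ is equivalent to octahedrality of the norm of $X^*$ (see \cite{hlp}).

We shall also meet three related properties, for which we refer to \cite{all,hlln}.
\begin{enumerate}
\item $X$ has the \emph{symmetric strong diameter two property} (SSD2P) if, given slices $S_1,\ldots,S_k$ of $B_X$ and $\eps>0$, there are $x_i\in S_i$ and $y\in X$ with $\|y\|>1-\eps$ and $x_i\pm y\in S_i$ for all $i$.
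\item $X$ is \emph{almost square} (ASQ) if, given $x_1,\ldots,x_k\in S_X$ and $\eps>0$, there is $y\in S_X$ with $\|x_i\pm y\|\leq 1+\eps$ for all $i$.
\item $X$ is \emph{locally almost square} (LASQ) if the previous condition holds for $k=1$.
\end{enumerate}
ASQ spaces have the SSD2P, and the SSD2P implies the SD2P.

The problem of how diameter two properties behave under tensor products was posed in \cite[Question~(b)]{aln}. The projective tensor product of two spaces with the SD2P has the SD2P \cite[Corollary~3.6]{blr}. On the dual side, Langemets, Lima and Rueda Zoca proved that octahedrality passes to injective tensor products from both factors, and also to injective symmetric tensor products \cite[Theorems~2.2 and~3.1]{llr}. One statement of this group has remained undecided: does the SD2P pass from $X$ to the projective symmetric tensor products $\sten X$? Equivalently, is the space $\mathcal P(^NX)$ of $N$-homogeneous polynomials octahedral whenever $X^*$ is?

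As observed in \cite{rz}, no diameter two property was known to be stable in this setting. The available results ask for additional isometric structure on $X$. They concern $L_1(\mu)$ spaces \cite{ab2}, spaces with an infinite-dimensional centralizer \cite{ab}, ASQ spaces \cite{blr3}, weakly almost square spaces with the Dunford--Pettis property \cite{llr}, and spaces with an operator version of the Daugavet property \cite{mr,dmp}. Rueda Zoca \cite{rz} unified several of them by means of the \emph{sequential SD2P}, a form of the SSD2P witnessed by $c_0$-sequences. See \cite{gmr} for recent related work. In this paper we show that the answer to the question is positive under mild assumptions on $X$, and negative in general.

Section~\ref{sec:tensor} contains the main tools. A multilinear form is separately weakly continuous but seldom jointly so. We prove in Theorem~\ref{thm:boxes} that it is nevertheless jointly quasi-continuous on bounded sets if no operator from $X$ to $X^*$ fixes a copy of $\ell_1$. Theorem~\ref{thm:slices} is a counterpart for slices of slicely countably determined (SCD) sets. It implies that $B_{X\pten Y}$ is SCD exactly when $B_X$ and $B_Y$ are (Corollary~\ref{cor:scd}).

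In Section~\ref{sec:sym} we deduce a polynomial version of Bourgain's lemma, and from it our main positive result, Theorem~\ref{thm:main}. It says that the SD2P passes to $\sten X$ for every $N$ if no operator from $X$ to $X^*$ fixes a copy of $\ell_1$, or if $B_X$ is SCD. In particular this holds whenever $X$ does not contain $\ell_1$ or is isomorphic to a $C(K)$ space.

Section~\ref{sec:counter} is devoted to counterexamples. For each $n\in\N$ we construct in Theorem~\ref{thm:counter} a space $X$ with the SSD2P, isomorphic to $L_1\oplus c_0$, such that $\sten X$ has the SD2P for $N\leq n$, while its unit ball has slices of arbitrarily small diameter for every $N>n$. Stability fails even for renormings of $L_1$ (Theorem~\ref{thm:L1}).

In Section~\ref{sec:asq} we show that $\sten c_0$ is not LASQ for any $N\geq2$. This gives a negative answer to \cite[Question~4.3]{blr3}, which asks whether ASQ passes to projective symmetric tensor products. Some problems that remain are collected in Section~\ref{sec:questions}.

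Our notation follows \cite{alka}. Banach spaces are non-zero, and operators and polynomials are continuous. An operator \emph{fixes a copy of $\ell_1$} if it is an isomorphism on some subspace isomorphic to $\ell_1$.

\section{Tensor product spaces}\label{sec:tensor}

We use two facts about the projective tensor product $X\pten Y$ (see \cite{rya}). Its unit ball is $\overline{\conv}\{x\otimes y:x\in B_X,\ y\in B_Y\}$, and its dual is the space of bounded bilinear forms on $X\times Y$. To understand its slices we must therefore understand how such forms behave in the weak topologies of the factors. We shall need any number of variables.

Call $A:X_1\times\cdots\times X_m\to\R^r$ \emph{multi-affine} if it is the sum of a constant and finitely many bounded multilinear maps, each depending on some of the $m$ variables. Fixing some variables leaves a multi-affine map of the others. Given bounded sets $K_i\subseteq X_i$, a \emph{box} in $K_1\times\cdots\times K_m$ is a product $U_1\times\cdots\times U_m$ of non-empty relatively weakly open sets $U_i\subseteq K_i$. The Euclidean norm on $\R^r$ is denoted by $|\cdot|$.

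\begin{theorem}\label{thm:boxes}
Let $X_1,\ldots,X_m$ be Banach spaces such that, for $i<j$, no operator from $X_j$ to $X_i^*$ fixes a copy of $\ell_1$. Let $K_i\subseteq X_i$ be bounded and let $A:X_1\times\cdots\times X_m\to\R^r$ be multi-affine. Then for every $x\in K_1\times\cdots\times K_m$ and $\eps>0$ there is a box on which $|A-A(x)|<\eps$.
\end{theorem}

The box need not contain $x$, as the inner product on $B_{\ell_2}\times B_{\ell_2}$ shows at $x=(0,0)$.

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$ and write points as $(y,w,z)$, where $y\in K_1$, $z\in K_m$, and $w$ stands for the remaining variables. If $m=2$, all mention of $w$ is to be ignored. The induction hypothesis may be applied with the sides of a box in place of the sets $K_i$, and it then reads as follows.
\begin{itemize}
\item[$(*)$] Consider finitely many strict inequalities $|F|<a$ or $|F|>a$, where the maps $F$ are all multi-affine in $(y,w)$, or all multi-affine in $(w,z)$. If they hold simultaneously at some point of a box, then they hold throughout a smaller box.
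\end{itemize}

We may assume $A(x)=0$. Suppose that every box contains a point where $|A|\geq\eps$. Let $z_0$ be the last coordinate of $x$. By $(*)$ there is a box $V_\emptyset\times W_0$ such that
\begin{equation}\label{eq:start}
 |A(y,w,z_0)|<\eps/4\qquad\text{for } y\in V_\emptyset,\ w\in W_0.
\end{equation}
We construct non-empty relatively weakly open sets $V_s\subseteq K_1$, indexed by finite sequences of zeros and ones, boxes $W_0\supseteq W_1\supseteq\cdots$, and points $z_n\in K_m$. For every $s$ of length $n-1$ they will satisfy $V_{s0}\cup V_{s1}\subseteq V_s$ and
\begin{equation}\label{eq:tree}
\begin{aligned}
 |A(\cdot,\cdot,z_n)|&<\eps/4 &&\text{on } V_{s0}\times W_n,\\
 |A(\cdot,\cdot,z_n)|&>3\eps/4 &&\text{on } V_{s1}\times W_n.
\end{aligned}
\end{equation}

Assume that $W_{n-1}$ and the sets $V_s$ with $s$ of length $n-1$ have been defined. Pick $y_{s0}\in V_s$ for each such $s$. By \eqref{eq:start} and $(*)$ there is a box $W\times Z\subseteq W_{n-1}\times K_m$ on which $|A(y_{s0},\cdot,\cdot)|<\eps/4$ for all $s$.

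Now treat the sequences $s$ one at a time. The box $V_s\times W\times Z$ contains a point where $|A|\geq\eps$. Call its first coordinate $y_{s1}$, and use $(*)$ to shrink $W\times Z$ so that $|A(y_{s1},\cdot,\cdot)|>3\eps/4$ on it. When all $s$ have been treated, pick $z_n\in Z$.

At this stage, for each $s$ and $i\in\{0,1\}$, the inequality required in \eqref{eq:tree} holds at $(y_{si},w)$ for every $w\in W$. Treat the pairs $(s,i)$ one at a time. By $(*)$, the inequality holds on a box $V_{si}\times W'\subseteq V_s\times W$, and we replace $W$ by $W'$. Let $W_n$ be the last box $W$ obtained. This completes the construction.

Choose $w_k\in W_k$ and a free ultrafilter $\mathcal U$ on $\N$, and put
\[
 G(y,z)=\lim_{k,\mathcal U}A(y,w_k,z)\qquad(y\in X_1,\ z\in X_m).
\]
As $(w_k)$ is bounded, the coordinates of $G$ have the form
\[
 G_p(y,z)=\langle R_pz+a_p,y\rangle+b_p(z)+c_p\qquad(1\leq p\leq r),
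\]
where $R_p:X_m\to X_1^*$ is an operator, $a_p\in X_1^*$, $b_p\in X_m^*$ and $c_p\in\R$. This formula extends $G$ to $X_1^{**}\times X_m$, and the extension is weak$^*$ continuous in the first variable.

No subsequence of $(R_pz_n)_n$ is equivalent to the $\ell_1$ basis, since otherwise $R_p$ would fix a copy of $\ell_1$. By Rosenthal's $\ell_1$ theorem there is an infinite set $M\subseteq\N$ along which all the sequences $(R_pz_n)_n$ are weakly Cauchy and all the sequences $(b_p(z_n))_n$ converge. Thus $(G(y^{**},z_n))_{n\in M}$ converges for every $y^{**}\in X_1^{**}$.

Take $\sigma\in\{0,1\}^{\N}$ which assumes both values infinitely often on $M$. Pick $v_k\in V_{(\sigma_1,\ldots,\sigma_k)}$, and let $y^{**}$ be a weak$^*$ cluster point of $(v_k)$. By \eqref{eq:tree}, we have $|G(y^{**},z_n)|\leq\eps/4$ if $\sigma_n=0$ and $|G(y^{**},z_n)|\geq3\eps/4$ if $\sigma_n=1$. This is a contradiction.
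\end{proof}

Following \cite{akmms}, a bounded convex set $K$ is \emph{slicely countably determined} (SCD) if it has a sequence of slices, called \emph{determining}, such that every slice of $K$ contains one of them. For such sets we can replace boxes by products of slices.

\begin{theorem}\label{thm:slices}
Let $K_i\subseteq X_i$, $1\leq i\leq m$, be non-empty bounded convex sets, and assume that $K_2,\ldots,K_m$ are SCD. Let $A$ be a real multi-affine map and let $\alpha<\sup A(K_1\times\cdots\times K_m)$. Then there are slices $S_i$ of $K_i$ such that $A>\alpha$ on $S_1\times\cdots\times S_m$.
\end{theorem}

\begin{proof}
Again we use induction, and the case $m=1$ is trivial. Let $m\geq2$, put $K=K_1\times\cdots\times K_{m-1}$, and write points as $(y,z)\in K\times K_m$. By a \emph{cap} we mean a non-empty set $\{y\in K:F(y)>0\}$ with $F$ multi-affine. Let $(V_n)$ be a determining sequence for $K_m$.

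Suppose that every product of slices contains a point where $A\leq\alpha$. Fix $\alpha<\alpha'<\beta<\sup A$, and choose $z_0\in K_m$ such that $C_0=\{y\in K:A(y,z_0)>\beta\}$ is a cap. We shall find caps $C_0\supseteq C_1\supseteq\cdots$ and points $z_n\in V_n$ such that $A(\cdot,z_n)<\alpha'$ on $C_n$.

Let $C_{n-1}=\{F>0\}$ and $s=\sup F(K)>0$. Take $\theta>0$ so small that $\theta|A-\alpha'|<s$ on $K\times K_m$. By the induction hypothesis, $F>s-\theta(\alpha'-\alpha)$ on some product of slices. By our supposition there are a point $y$ of this product and $z_n\in V_n$ with $A(y,z_n)\leq\alpha$. Put
\[
 F'=F-s+\theta\bigl(\alpha'-A(\cdot,z_n)\bigr),\qquad C_n=\{F'>0\}.
\]
Then $y\in C_n$, so $C_n$ is a cap. On $C_n$ we have $A(\cdot,z_n)<\alpha'$ because $F\leq s$, and $F>0$ by the choice of $\theta$. This completes the construction.

Pick $y_k\in C_k$ and define $\varphi(z)=\lim_{k,\mathcal U}A(y_k,z)$, where $\mathcal U$ is a free ultrafilter. The function $\varphi$ is continuous and affine, $\varphi(z_0)\geq\beta$, and $\varphi(z_n)\leq\alpha'$ for all $n\geq1$. So $\{z\in K_m:\varphi(z)>\alpha'\}$ is a slice which contains no $V_n$, a contradiction.
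\end{proof}

\begin{rem}
The conclusion of Theorem~\ref{thm:boxes} is a form of quasi-continuity in the sense of Kempisty \cite{kem}, obtained here without Baire or countability assumptions on the sets. Its proof is in the spirit of Bourgain's theorem that the dual of a space not containing $\ell_1$ is strongly regular (see \cite{ggms}). The successive selection in Theorem~\ref{thm:slices} is related to the proof in \cite{akmms} that the unit ball of a space with the Daugavet property is not SCD.
\end{rem}

The following standard observation will be used several times.

\begin{lemma}\label{lem:thin}
Let $Z$ be a Banach space with $B_Z=\overline{\conv}(H)$, and let $\varphi\in Z^*$, $\alpha<\|\varphi\|$ and $\eps>0$. There is $\delta>0$ such that every $u\in B_Z$ with $\varphi(u)>\|\varphi\|-\delta$ lies within $\eps$ of $\conv\{h\in H:\varphi(h)>\alpha\}$.
\end{lemma}

\begin{proof}
By density it is enough to consider $u\in\conv(H)$. The points with $\varphi(h)\leq\alpha$ have total weight $t<\delta/(\|\varphi\|-\alpha)$ in $u$. Discarding them and renormalizing the other weights moves $u$ by at most $2t$.
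\end{proof}

It was known that $B_{X\pten Y}$ is SCD when one of the two balls is SCD and the other is separable and is the closed convex hull of its denting points (see \cite[Section~4]{llmr} and \cite[Section~4]{lms}). We can now dispense with denting points.

\begin{corollary}\label{cor:scd}
Let $X$ and $Y$ be Banach spaces. Then $B_{X\pten Y}$ is SCD if, and only if, $B_X$ and $B_Y$ are SCD.
\end{corollary}

\begin{proof}
Let $S_k=\{f_k>a_k\}$ and $T_l=\{g_l>b_l\}$ be determining sequences for $B_X$ and $B_Y$. Shrinking the slices, we may assume that $\|f_k\|=\|g_l\|=1$ and $a_k,b_l\in(0,1)$. We claim that the slices
\[
 \{u\in B_{X\pten Y}:(f_k\otimes g_l)(u)>1-1/p\}\qquad(k,l,p\in\N)
\]
are determining. Consider a slice $\{A>\alpha\}$ and fix $\alpha<\beta<\|A\|$. By Theorem~\ref{thm:slices}, $A>\beta$ on some $S_k\times T_l$. If $x\in B_X$ and $y\in B_Y$ satisfy $f_k(x)g_l(y)>\max\{a_k,b_l\}$, then $(x,y)$ or $(-x,-y)$ belongs to $S_k\times T_l$, and so $A(x\otimes y)>\beta$. Lemma~\ref{lem:thin} now provides a suitable $p$.

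Conversely, let the slices $\{A_n>\alpha_n\}$ be determining for $B_{X\pten Y}$. Choose $y_n\in B_Y$ such that $S_n=\{x\in B_X:A_n(x\otimes y_n)>\alpha_n\}$ is non-empty, and fix $g\in S_{Y^*}$. Given $f\in S_{X^*}$ and $0<a<1$, there is $n$ with $f(x)g(y_n)>a$ for all $x\in S_n$. Then $S_n$ or $-S_n$ is contained in $\{f>a\}$. Hence $B_X$ is SCD, and so is $B_Y$ by symmetry.
\end{proof}

\section{Symmetric tensor product spaces}\label{sec:sym}

For $x\in X$ write $x^N=x\otimes\cdots\otimes x$. The \emph{projective symmetric tensor product} $\sten X$ is the completion of the span of these tensors under the norm
\[
 \|u\|=\inf\Bigl\{\sum_{i=1}^k|\lambda_i|\,\|x_i\|^N:u=\sum_{i=1}^k\lambda_ix_i^N\Bigr\}.
\]
Its unit ball is $\overline{\conv}\{\pm x^N:x\in B_X\}$, and its dual is $\mathcal P(^NX)$, with $\langle P,x^N\rangle=P(x)$ (see \cite{flo}). The polarization inequality gives
\begin{equation}\label{eq:lip}
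 \|x^N-y^N\|\leq c_N\|x-y\|\quad(x,y\in B_X),\qquad c_N:=N^{N+1}/N!.
\end{equation}

A slice of $B_{\sten X}$ is described by a polynomial inequality on $B_X$, and such an inequality need not hold on any weakly open set. We show that Bourgain's lemma survives all the same. The averaging in the proof goes back to Davie and Gamelin \cite{dg}; it was recently applied to the Daugavet property in \cite{dmp}.

\begin{theorem}\label{thm:bourgain}
Let $K$ be a bounded convex subset of a Banach space $X$, and let $x\in K$ and $\eps>0$.
\begin{enumerate}
\item If no operator from $X$ to $X^*$ fixes a copy of $\ell_1$, then for every polynomial $P:X\to\R^r$ the set $\{y\in K:|P(y)-P(x)|<\eps\}$ contains a convex combination of slices of $K$.
\item If $K$ is SCD, then for every polynomial $P:X\to\R$ the set $\{y\in K:P(y)>P(x)-\eps\}$ contains a convex combination of slices of $K$.
\end{enumerate}
\end{theorem}

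\begin{proof}
Write $P(y)=P(0)+\sum_{d=1}^NL_d(y,\ldots,y)$, where $L_d$ is $d$-linear and bounded. For $m\geq N$ define
\[
 A(y_1,\ldots,y_m)=P(0)+\sum_{d=1}^N\frac{(m-d)!}{m!}\sum_{i_1,\ldots,i_d\text{ distinct}}L_d(y_{i_1},\ldots,y_{i_d}).
\]
This map is multi-affine and $A(x,\ldots,x)=P(x)$. If we average over all $d$-tuples of indices instead of the tuples of distinct indices, we obtain $P(\frac1m\sum_iy_i)$. The proportion of $d$-tuples with a repeated index is at most $\binom d2/m$. So we can fix $m$ such that
\[
 \Bigl|A(y_1,\ldots,y_m)-P\Bigl(\frac1m\sum_{i=1}^my_i\Bigr)\Bigr|<\frac\eps2\qquad\text{on }K^m.
\]
In case (i), Theorem~\ref{thm:boxes} gives a box $U_1\times\cdots\times U_m$ on which $|A-P(x)|<\eps/2$. The set in question contains $\frac1m\sum_iU_i$, and we apply Bourgain's lemma to each $U_i$. In case (ii), Theorem~\ref{thm:slices} gives slices $S_i$ with $A>P(x)-\eps/2$ on their product, and we take $\frac1m\sum_iS_i$.
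\end{proof}

We separate the next step, because it will also be needed for the counterexamples.

\begin{lemma}\label{lem:family}
Let $N\in\N$, and let $\mathcal G$ be a family of non-empty subsets of $B_X$ with the following properties.
\begin{enumerate}
\item Every non-empty set $\{x\in B_X:P(x)>\alpha\}$ with $P\in\mathcal P(^NX)$ belongs to $\mathcal G$.
\item Given $G_1,\ldots,G_k\in\mathcal G$ and $\delta>0$, there is $f\in B_{X^*}$ such that all the $2k$ sets $\{x\in G_i:\pm f(x)>1-\delta\}$ belong to $\mathcal G$.
\end{enumerate}
Then $\sten X$ has the SD2P.
\end{lemma}

\begin{proof}
Let $C=\sum_{i=1}^k\lambda_iS_i$ be a convex combination of slices of $B_{\sten X}$, and let $0<\delta<1$. For each $i$ there is a sign $\sigma_i$ such that $G_i=\{x\in B_X:\sigma_ix^N\in S_i\}$ is non-empty, and then $G_i\in\mathcal G$. Applying (ii) twice, we find $f,g\in B_{X^*}$ and $x_i,y_i\in G_i$ such that the four numbers
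\[
 f(x_i),\quad f(y_i),\quad \sigma_ig(x_i),\quad -\sigma_ig(y_i)
\]
exceed $1-\delta$ for every $i$. The tensors $u=\sum_i\lambda_i\sigma_ix_i^N$ and $v=\sum_i\lambda_i\sigma_iy_i^N$ belong to $C$, and
\[
 \|u-v\|\geq\langle f^{N-1}g,u-v\rangle\geq2(1-\delta)^N.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space with the SD2P. Assume that no operator from $X$ to $X^*$ fixes a copy of $\ell_1$, or that $B_X$ is SCD. Then, for every $N\in\N$, the space $\sten X$ has the SD2P. Equivalently, $\mathcal P(^NX)$ is octahedral.
\end{theorem}

\begin{proof}
Let $\mathcal G$ consist of the subsets of $B_X$ which contain a convex combination of slices of $B_X$. Condition (i) of Lemma~\ref{lem:family} holds by Theorem~\ref{thm:bourgain}.

To check (ii), choose a convex combination of slices inside each $G_i$, and list all the slices involved as $T_1,\ldots,T_p$. The set $\frac1p\sum_jT_j$ has diameter two. So there are $a_j,b_j\in T_j$ and $f\in S_{X^*}$ with $\sum_jf(a_j-b_j)>2p-\delta$. It follows that $f(a_j)>1-\delta$ and $-f(b_j)>1-\delta$ for every $j$. Thus the relatively weakly open sets $\{x\in T_j:\pm f(x)>1-\delta\}$ are non-empty, and each of them contains a convex combination of slices. Substituting these for the $T_j$, we see that $\{x\in G_i:\pm f(x)>1-\delta\}\in\mathcal G$.
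\end{proof}

\begin{corollary}\label{cor:classes}
Let $X$ have the SD2P. Then $\sten X$ has the SD2P for all $N$ in each of the following cases.
\begin{enumerate}
\item $X$ does not contain $\ell_1$; for instance, $X$ is Asplund.
\item $X$ is isomorphic to a $C(K)$ space or, more generally, has Pe{\l}czy\'nski's property (V).
\item $X$ has a $1$-unconditional basis.
\item $X$ is isomorphic to $c_0(\ell_1)$ or to $\ell_1(c_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is immediate. Property (V) means that every unconditionally converging operator on $X$ is weakly compact, and it forces $X^*$ to be weakly sequentially complete \cite{pel}. So in case (ii) all operators from $X$ to $X^*$ are weakly compact. In cases (iii) and (iv) the ball $B_X$ is SCD, by \cite[Theorem~3.1]{kmmw} and \cite[Example~3.13]{akmms} respectively.
\end{proof}

\begin{example}
The space $c_0\oplus_1c_0$ has the SD2P \cite{aln} but fails the SSD2P \cite{hlln}, and hence fails the sequential SD2P of \cite{rz}. Corollary~\ref{cor:classes} applies to it, as it does to every other renorming of $c_0$ with the SD2P.
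\end{example}

\section{Failure of stability}\label{sec:counter}

We first record a way of producing small slices in symmetric tensor products.

\begin{lemma}\label{lem:small}
Let $e\in S_X$ and $f\in S_{X^*}$ satisfy $f(e)=1$, and let $Q\in\mathcal P(^dX)$ and $r>0$. Assume that for some $\delta>0$ we have $\|x-e\|\leq r$ whenever
\[
 x\in B_X,\qquad f(x)>1-\delta,\qquad Q(x)<Q(e)+\delta.
\]
Then, for every $N\geq d$, the unit ball of $\sten X$ has a slice of diameter at most $3c_Nr$.
\end{lemma}

\begin{proof}
Replacing $Q$ by $Q-Q(e)f^d$ and decreasing $\delta$, we may assume that $Q(e)=0$. For a small $\eta>0$ put $P=f^N-\eta f^{N-d}Q$, so that $\|P\|\geq P(e)=1$.

The unit ball of $\sten X$ is the closed convex hull of the tensors $\sigma x^N$ with $\sigma=\pm1$, $x\in B_X$ and $f(x)\geq0$. Suppose that such a tensor satisfies $\sigma P(x)>1-\eta^2$. Then $\sigma f(x)^N>1-\eta^2-\eta\|Q\|$. If $\eta$ is small enough, it follows that $\sigma=1$, $f(x)>1-\delta$ and $f(x)^{N-d}>1/2$. Moreover,
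\[
 \eta f(x)^{N-d}Q(x)=f(x)^N-P(x)<\eta^2,
\]
so $Q(x)<2\eta<\delta$. Hence $\|x^N-e^N\|\leq c_Nr$ by \eqref{eq:lip}. By Lemma~\ref{lem:thin}, a sufficiently thin slice determined by $P$ lies within $\frac32c_Nr$ of $e^N$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} has no analogue for the LD2P. By \cite{blr2}, there is a renorming $X$ of $c_0$ with the LD2P whose unit ball has non-empty relatively weakly open subsets of arbitrarily small diameter. Such a set contains a basic neighbourhood of some $e\in S_X$, given by functionals $g_1,\ldots,g_k$. Let $f$ be a norming functional for $e$ and put $Q=\sum_i(g_i-g_i(e)f)^2$. Lemma~\ref{lem:small} shows that $\sten X$ fails the LD2P for all $N\geq2$.
\end{rem}

For the SD2P we need a polynomial which detects something that weak neighbourhoods cannot. Ours is the probability that $n+1$ independent samples from a given distribution agree in some coordinate.

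Fix $n\in\N$ for the rest of the section, and put $m_l=\lceil l^{2/(2n-1)}\rceil$, so that
\begin{equation}\label{eq:series}
 \sum_{l=1}^\infty m_l^{-(n-1)}=\infty,\qquad\sum_{l=1}^\infty m_l^{-n}<\infty.
\end{equation}
Let $\Omega=\prod_l\{1,\ldots,m_l\}$, with the product of the uniform probabilities. The space $L_1=L_1(\Omega)$ is isometric to $L_1[0,1]$. We denote by $\mathcal D$ the set of probability densities in $L_1$, and we call a function \emph{cylindrical} if it depends on finitely many coordinates.

Let $\Gamma=\{(l,i):l\in\N,\ 1\leq i\leq m_l\}$, and let $(e_\gamma)$ be the unit vectors of $c_0(\Gamma)$. For $\gamma=(l,i)$ write
\[
 |\gamma|=l,\qquad E_\gamma=\{\omega\in\Omega:\omega_l=i\},\qquad\rho_\gamma=m_l\chi_{E_\gamma}\in\mathcal D.
\]
If neither the function $g$ nor the set $E$ depends on the coordinate $|\gamma|$, then by independence
\begin{equation}\label{eq:indep}
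 \int_Eg\rho_\gamma=\int_Eg.
\end{equation}
Call $\Lambda\subseteq\Gamma$ \emph{small} if $\sum_{\gamma\in\Lambda}m_{|\gamma|}^{-n}<\infty$. Finite sets and finite unions of small sets are small, whereas $\Gamma$ is not small by \eqref{eq:series}. The next lemma says that polynomials of degree at most $n$ can rarely distinguish $(\rho_\gamma,\pm e_\gamma)$ from $(1,0)$.

\begin{lemma}\label{lem:lowdegree}
Let $R$ be a real polynomial of degree at most $n$ on $L_1\oplus c_0(\Gamma)$, and let $\eps>0$. Then $|R(\rho_\gamma,\pm e_\gamma)-R(1,0)|<\eps$ for all $\gamma$ outside a small set.
\end{lemma}

\begin{proof}
It suffices to treat $R(h,a)=M(h,\ldots,h,a,\ldots,a)$, where $M$ is a bounded multilinear form with $d$ variables in $L_1$ and $k$ variables in $c_0(\Gamma)$, and $1\leq d+k\leq n$. Recall that the $d$-linear forms on $L_1$ are represented isometrically by kernels in $L_\infty(\Omega^d)$ (by constants if $d=0$).

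Suppose first that $k=0$, and let $\varphi$ be the kernel of $M$. Let $\psi_l$ be the conditional expectation of $\varphi-\int\varphi$ given the $l$-th coordinates of the $d$ variables. The functions $\psi_l$ are the projections of $\varphi$ onto mutually orthogonal subspaces of $L_2(\Omega^d)$. If $|\gamma|=l$, then $\psi_l$ equals $R(\rho_\gamma,0)-R(1,0)$ on the set $E_\gamma^d$, which has measure $m_l^{-d}$. Bessel's inequality gives
\[
 \sum_{\gamma\in\Gamma}m_{|\gamma|}^{-d}\,|R(\rho_\gamma,0)-R(1,0)|^2\leq\|\varphi\|_2^2.
\]

Now suppose that $k\geq1$, so that $R(1,0)=0$. Let $\varphi_\gamma$ be the kernel of $M(\cdot,\ldots,\cdot,e_\gamma,\ldots,e_\gamma)$. Every finite sum $\sum\pm e_\gamma\otimes\cdots\otimes e_\gamma$ has norm at most one in the $k$-fold projective tensor product of $c_0(\Gamma)$, by Rademacher averaging. Hence $\|\sum\pm\varphi_\gamma\|_\infty\leq\|M\|$ for all finite sums, that is, $\sum_\gamma|\varphi_\gamma|\leq\|M\|$ almost everywhere. Therefore
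\[
 \sum_{\gamma\in\Gamma}m_{|\gamma|}^{-d}\,|R(\rho_\gamma,\pm e_\gamma)|\leq\sum_{\gamma\in\Gamma}\int_{E_\gamma^d}|\varphi_\gamma|\leq\|M\|.
\]
As $d\leq n$, the conclusion follows in both cases.
\end{proof}

In degree $n+1$ the situation changes. For $j\in\N$ let $\Delta_j=\bigcup_{|\gamma|>j}E_\gamma^{\,n+1}\subseteq\Omega^{n+1}$, and define
\[
 Q_j(g)=\int_{\Delta_j}g\otimes\cdots\otimes g\quad(g\in L_1),\qquad
 \eps_j=\Bigl(\sum_{l>j}m_l^{-n}\Bigr)^{1/(n+1)}.
\]
Then $Q_j\in\mathcal P(^{n+1}L_1)$, $Q_j(1)\leq\eps_j^{n+1}$, and $\eps_j\to0$ by \eqref{eq:series}. Since $E_\gamma^{\,n+1}\subseteq\Delta_j$ for $|\gamma|>j$, we have
\begin{equation}\label{eq:collision}
 g\in\mathcal D,\quad Q_j(g)\leq(2\eps_j)^{n+1}\quad\Longrightarrow\quad\int_{E_\gamma}g\leq2\eps_j\ \text{ whenever }|\gamma|>j.
\end{equation}

We write $\tau_n$ for the weakest topology on a Banach space which makes all polynomials of degree at most $n$ continuous.

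\begin{theorem}\label{thm:counter}
For every $n\in\N$ there is a Banach space $X$, isomorphic to $L_1\oplus c_0$, such that
\begin{enumerate}
\item $X$ has the SSD2P;
\item $\sten X$ has the SD2P for every $N\leq n$;
\item the unit ball of $\sten X$ has slices of arbitrarily small diameter for every $N>n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y_j$ be $L_1$ with the norm $|\int g|+\eps_j\|g-\int g\|_1$. All the spaces $Y_j$ are isometric to the $\ell_1$-sum of $\R$ and the mean zero functions in $L_1$. So their $\ell_1$-sum $Y$ is isomorphic to $L_1$. Let $\iota_j:Y_j\to Y$ be the inclusion. In $X=Y\oplus c_0(\Gamma)$ consider the convex sets $K_0=\frac12B_Y\times B_{c_0(\Gamma)}$ and, for $j\geq1$,
\[
 K_j=\Bigl\{(\iota_jg,a):g\in\mathcal D,\ a_\gamma=0\text{ if }|\gamma|\leq j,\ |a_\gamma|\leq\int_{E_\gamma}g\text{ if }|\gamma|>j\Bigr\}.
\]
These sets are uniformly bounded, so the closed convex hull of $\bigcup_{j\geq0}(K_j\cup-K_j)$ is the unit ball $B_X$ of an equivalent norm. It satisfies
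\begin{equation}\label{eq:norm}
 \|a\|_\infty\leq\|(y,a)\|\leq\max\{2\|y\|_Y,\|a\|_\infty\}.
\end{equation}

\emph{Claim. If $G$ is a non-empty relatively $\tau_n$-open subset of $B_X$, then for all $\gamma$ outside a small set there is $x_\gamma\in X$ with $x_\gamma\pm(0,e_\gamma)\in G$.}

Being relatively norm open, $G$ contains a finite convex combination $x=\sum_k\lambda_k\sigma_kz_k$ with $\sigma_k=\pm1$ and $z_k\in K_{j_k}$. Truncating, we may assume that the $c_0(\Gamma)$ component of every $z_k$ is finitely supported. If $j_k\geq1$, we may also assume that the density $g_k$ appearing in $z_k$ is cylindrical. Indeed, conditioning $g_k$ on the first $t$ coordinates does not change $\int_{E_\gamma}g_k$ for $|\gamma|\leq t$. Define an operator $U:L_1\to X$ and points $x_\gamma$ by
\[
 Uh=\sum_{k:\,j_k\geq1}\lambda_k\sigma_k\bigl(\iota_{j_k}(g_kh),0\bigr),\qquad x_\gamma=x+U(\rho_\gamma-1).
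\]
Then $x_\gamma\pm(0,e_\gamma)=\sum_k\lambda_k\sigma_kz_k^\pm$, where $z_k^\pm$ is obtained from $z_k$ by adding $\pm\sigma_k(0,e_\gamma)$ and, if $j_k\geq1$, replacing $g_k$ by $g_k\rho_\gamma$. When $|\gamma|$ is large we have $z_k^\pm\in K_{j_k}$. This is clear for $j_k=0$, and for $j_k\geq1$ it follows from \eqref{eq:indep} and $\int_{E_\gamma}g_k\rho_\gamma=1$. So $x_\gamma\pm(0,e_\gamma)\in B_X$ for all but finitely many $\gamma$. The Claim now follows from Lemma~\ref{lem:lowdegree}, applied to
\[
 R(h,a)=P\bigl(x+U(h-1)+(0,a)\bigr)
\]
for each of the finitely many polynomials $P$ defining a neighbourhood of $x$ inside $G$.

Since $\Gamma$ is not small, one index $\gamma$ serves for any finite number of sets $G$. Slices are $\tau_n$-open and $\|(0,e_\gamma)\|=1$, so (i) follows. The functional $(y,a)\mapsto a_\gamma$ has norm one, and therefore takes the values $\pm1$ at the points $x_\gamma\pm(0,e_\gamma)$ of $B_X$. Thus, for $N\leq n$, Lemma~\ref{lem:family} applies to the family of non-empty relatively $\tau_n$-open subsets of $B_X$. This proves (ii).

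For (iii), fix $j\geq1$ and put
\[
 e=(\iota_j1,0),\qquad f(y,a)=\int y_j,\qquad Q(y,a)=Q_j(y_j),
\]
where $y_j$ is the $j$-th component of $y$. We have $f=1$ on $K_j$, while $f\leq1/2$ on the other sets generating $B_X$. In particular $\|f\|=f(e)=\|e\|=1$. By Lemma~\ref{lem:thin} and the uniform continuity of $Q$ on $B_X$, there is $\delta>0$ with the following property. Every $x\in B_X$ with $f(x)>1-\delta$ and $Q(x)<Q(e)+\delta$ lies within $\eps_j$ of a point $(\iota_jg,a)\in K_j$ such that $Q_j(g)\leq(2\eps_j)^{n+1}$.

For this point, \eqref{eq:collision} gives $\|a\|_\infty\leq2\eps_j$. Also $\|\iota_j(g-1)\|_Y\leq2\eps_j$. Hence $\|x-e\|\leq5\eps_j$ by \eqref{eq:norm}. For $N>n$, Lemma~\ref{lem:small} yields a slice of $B_{\sten X}$ of diameter at most $15c_N\eps_j$. As $j$ is arbitrary, we are done.
\end{proof}

For $n=1$ we obtain a space with the SSD2P such that $\sten X$ fails even the LD2P for every $N\geq2$. If we ask only for one small slice, the summand $c_0$ can be removed. So $C(K)$ cannot be replaced by $L_1$ in Corollary~\ref{cor:classes}.

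\begin{theorem}\label{thm:L1}
For every $n\in\N$ and $\eps>0$ there is a Banach space $X$ isomorphic to $L_1$ such that $\sten X$ has the SD2P for $1\leq N\leq n$, while for every $N>n$ its unit ball has a slice of diameter at most $c_N\eps$.
\end{theorem}

\begin{proof}
Fix $j$ with $15\eps_j<\min\{\eps,1\}$. Put $f_\gamma(g)=2\int_{E_\gamma}g-\int g$, and let $X$ be $L_1$ with the norm
\[
 \|g\|=\max\Bigl\{(1-\eps_j)\Bigl|\int g\Bigr|+\eps_j\|g\|_1,\ \sup_{|\gamma|>j}|f_\gamma(g)|\Bigr\}.
\]
Then $\eps_j\|g\|_1\leq\|g\|\leq\|g\|_1$ and $|\int g|\leq\|g\|$.

Let $G$ be a non-empty relatively $\tau_n$-open subset of $B_X$. Pick a cylindrical $g\in G$, put $t=\int g$, and fix a sign $\sigma$. There is a cylindrical $h$ with
\[
 \int h=\frac{t+\sigma}2,\qquad\|g-h\|_1+\|h\|_1=\max\{1,\|g\|_1\}.
\]
Indeed, if $\|g\|_1\geq1$ we take $h=\theta\sigma(\sigma g)^+$ for a suitable $\theta\in[0,1]$. Otherwise we take $h=\sigma\bigl((\sigma g)^++\frac12(1-\|g\|_1)\bigr)$.

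For $\gamma$ with $l=|\gamma|$ large, put $g_\gamma=g-h+h\rho_\gamma$. By \eqref{eq:indep} we have $\int g_\gamma=t$, $\|g_\gamma\|_1\leq\max\{1,\|g\|_1\}$, and $f_\beta(g_\gamma)=f_\beta(g)$ whenever $|\beta|\neq l$. A direct computation gives
\[
 f_\gamma(g_\gamma)=\Bigl(1-\frac1{m_l}\Bigr)\sigma+\frac t{m_l},\qquad
 f_\beta(g_\gamma)=-\Bigl(1-\frac1{m_l}\Bigr)t-\frac\sigma{m_l}
\]
for $|\beta|=l$, $\beta\neq\gamma$. Hence $g_\gamma\in B_X$ and $\sigma f_\gamma(g_\gamma)\geq1-2/m_l$. By Lemma~\ref{lem:lowdegree}, $g_\gamma\in G$ for all $\gamma$ outside a small set. We can therefore choose one $\gamma$, with $|\gamma|$ as large as we like, which serves for both signs and for finitely many sets $G$. Lemma~\ref{lem:family} gives the SD2P of $\sten X$ for $N\leq n$.

Next we apply Lemma~\ref{lem:small} with $e=1$, $f(g)=\int g$ and $Q=Q_j$. If $g\in B_X$ and $\int g>1-\delta$, then $\|g\|_1\leq1+\delta/\eps_j$. So the distance from $g$ to the density $h=g^+/\int g^+$ tends to zero with $\delta$, uniformly in $g$. If $\delta$ is small and also $Q_j(g)<Q_j(1)+\delta$, it follows that $\|g-h\|\leq\eps_j$ and $Q_j(h)\leq(2\eps_j)^{n+1}$. Applying \eqref{eq:collision} to $h$ and to $1$, we get $\|h-1\|\leq4\eps_j$. Thus Lemma~\ref{lem:small} applies with $r=5\eps_j$.
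\end{proof}

\section{Almost squareness}\label{sec:asq}

The projective tensor product of two ASQ spaces is ASQ \cite[Theorem~2.1]{rz}, and $\sten X$ has the SD2P whenever $X$ is ASQ \cite[Theorem~3.3]{blr3}. We now show that the conclusion of the second result cannot be improved to ASQ, even for $X=c_0$.

The proof needs an estimate for bounded polynomials at sparse vectors. For vectors of zeros and ones it is, in essence, the known bound on fractional block sensitivity in terms of degree. We adapt the method of Nisan and Szegedy \cite{ns}, together with the composition argument of \cite{kt,abk}.

\begin{lemma}\label{lem:sparse}
Let $q$ be a polynomial of degree at most $N$ on $\R^d$ with $|q|\leq1$ on $[-1,1]^d$. Let $y_1,\ldots,y_m\in[-1,1]^d$, and assume that each coordinate is non-zero for at most $k$ of these vectors. Then
\[
 \Bigl|\sum_{j=1}^m\bigl(q(y_j)-q(0)\bigr)\Bigr|\leq18N^2k.
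\]
\end{lemma}

\begin{proof}
We may assume $k\geq1$. Let $D=\lceil2\sqrt k\rceil\leq3\sqrt k$ and $c=1-\cos(\pi/D)\leq2/k$. Let $T_D$ be the Chebyshev polynomial of degree $D$, and put $\psi(t)=\frac12(1-T_D(1-ct))$. Then $\psi(0)=0$, $\psi(1)=1$, and $0\leq\psi\leq1$ on $[0,k]$. Write $\psi(t)=t\,p(t)$, where $p$ is a polynomial.

For $\xi\in\{0,1\}^m$ define $y_\xi\in\R^d$ by
\[
 y_\xi(i)=\Bigl(\sum_{j=1}^m\xi_jy_j(i)\Bigr)\,p\Bigl(\sum_{j:\,y_j(i)\neq0}\xi_j\Bigr).
\]
Each coordinate is a polynomial of degree at most $D$ in $\xi$, and it has modulus at most one by the bounds on $\psi$. Moreover, $y_\xi=0$ for $\xi=0$, and $y_\xi=y_j$ when $\xi$ is the $j$-th unit vector.

Let $h(t)$ be the expectation of $q(y_\xi)$ when the $\xi_j$ are independent and equal to $1$ with probability $t$. Then $h$ is a polynomial of degree at most $ND$, $|h|\leq1$ on $[0,1]$, and $h'(0)=\sum_j(q(y_j)-q(0))$. Markov's inequality for polynomials gives $|h'(0)|\leq2(ND)^2\leq18N^2k$.
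\end{proof}

\begin{theorem}\label{thm:asq}
Let $N\geq2$ and let $e$ be the first unit vector of $c_0$. If $v_k\in\sten c_0$ and $\|e^N\pm v_k\|\to1$, then $\|v_k\|\to0$. In particular, $\sten c_0$ is not LASQ, although $c_0$ is ASQ.
\end{theorem}

\begin{proof}
Let $\eta>0$ and suppose that $\|e^N\pm v\|\leq1+\eta$. There is an average $u=\frac1m\sum_{j=1}^m\sigma_jx_j^N$, with $\sigma_j=\pm1$, $x_j\in B_{c_0}$ and $x_j(1)\geq0$, such that $\|e^N+v-u\|\leq2\eta$. If $P\in\mathcal P(^Nc_0)$ satisfies $\|P\|=P(e)=1$, then $|\langle P,v\rangle|\leq\eta$, and so
\begin{equation}\label{eq:norming}
 \langle P,u\rangle\geq1-3\eta.
\end{equation}

Put $y_j=x_j-x_j(1)e$ and $u'=\frac1m\sum_j(e+y_j)^N$. We have
\[
 \|\sigma_jx_j^N-(e+y_j)^N\|\leq c_N\bigl(1-\sigma_jx_j(1)^N\bigr).
\]
This follows from \eqref{eq:lip} if $\sigma_j=1$, and from $c_N\geq2$ if $\sigma_j=-1$. Hence \eqref{eq:norming}, with $P(x)=x(1)^N$, gives $\|u-u'\|\leq3c_N\eta$.

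Next apply \eqref{eq:norming} to the norm one polynomials $x(1)^{N-2}(x(1)^2-x(i)^2)$, where $i\geq2$. We obtain
\[
 \frac1m\sum_{j=1}^my_j(i)^2\leq3(1+c_N)\eta=:\delta^3.
\]
Let $y_j'$ be obtained from $y_j$ by replacing the coordinates of modulus less than $\delta$ by zero. These vectors are finitely supported, and each coordinate is non-zero for at most $\delta m$ of them. Lemma~\ref{lem:sparse}, applied to $q(y)=P(e+y)$ for every $P$ of norm one, shows that
\[
 \Bigl\|\frac1m\sum_{j=1}^m(e+y_j')^N-e^N\Bigr\|\leq18N^2\delta.
\]
Altogether $\|v\|\leq(2+3c_N)\eta+(c_N+18N^2)\delta$, which tends to zero with $\eta$.
\end{proof}

\begin{rem}
Corollary~2.5 of the arXiv version of \cite{rz} states that ASQ passes to $\widehat{\otimes}_{\pi,s,2}X$. By Theorem~\ref{thm:asq} this does not hold for real scalars. The identity used there controls $x^2+y^2$, but the unit ball is generated by the tensors $\pm x^2$, and $\|e_1^2-e_2^2\|=2$ in $\widehat{\otimes}_{\pi,s,2}c_0$.
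\end{rem}

\section{Final remarks and open questions}\label{sec:questions}

The hypotheses of Theorem~\ref{thm:main} are sufficient, and we have not obtained a characterization. For an individual norm they are not necessary, since \cite[Theorem~3.3]{blr3} applies to every ASQ space. What remains is an isomorphic problem, on which $C(K)$ and $L_1$ lie on opposite sides.

\begin{question}
For which Banach spaces $X$ does the SD2P pass to all projective symmetric tensor products under every equivalent norm on $X$?
\end{question}

The small slices in Theorem~\ref{thm:counter} are located near different points of the unit ball, so the construction does not exhibit a denting point.

\begin{question}
Can the unit ball of $\sten X$ have a denting point when $X$ has the SD2P?
\end{question}

Finally, the proof of Theorem~\ref{thm:asq} depends on the structure of $c_0$ through Lemma~\ref{lem:sparse}.

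\begin{question}
Are there a real Banach space $X$ and $N\geq2$ such that $\sten X$ is ASQ?
\end{question}

\end{document}
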